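\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,array,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\Normal}{\mathcal N}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Gaussian limits for Achlioptas processes]
{Gaussian limits for the giant component of bounded-size Achlioptas processes}
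\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fluctuations of the giant component for every
bounded-size Achlioptas rule, including the Bohman--Frieze rule.
After the critical time $t_c$, the centered and rescaled size of the
giant converges to a Gaussian process with an explicit covariance.
At times $t_c+\eps\tau$, where $\eps\to0$ and $\eps^3n\to\infty$,
the limit is a multiple of $\mathsf B(\tau)/\tau$ for a Brownian motion
$\mathsf B$. Normality therefore holds all the way down to the critical
window. In the same range, the second largest component is asymptotic
to an explicit multiple of $\eps^{-2}\log(\eps^3n)$. The proof follows
the mass reached from random seeds, derives a balance equation with a
martingale error, and inverts its derivative by comparison with a
positive solution.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

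We study random graph processes on $[n]=\{1,\ldots,n\}$ in which each
edge is selected from several random candidates. Fix integers
$\ell\ge2$ and $K\ge1$. A component is \emph{small} if it has at most
$K$ vertices, and \emph{large} otherwise. A vertex in a component of
size $s$ has type $\iota(s)\in\cI=\{1,\ldots,K,\omega\}$, where
$\iota(s)=s$ for $s\le K$ and $\iota(s)=\omega$ for $s>K$.
A \emph{bounded-size rule} is a map $\mathcal R$ from $\cI^\ell$ to the
two element subsets of $[\ell]$.

The process starts with no edges. At each step we draw independent
uniform vertices $v_1,\ldots,v_\ell$, apply $\mathcal R$ to their current
types to obtain $\{p,q\}$, and add the edge $v_pv_q$. Loops and repeated
edges have no effect on components. Let $L_1(t)$ and $L_2(t)$ be the
sizes of the largest and second largest components after
$\lfloor nt\rfloor$ steps. Our subject is the limiting distribution of
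$L_1$ after the giant component has appeared.

The case $\ell=2$ is the Erd\H os--R\'enyi process, with critical time
$t_c=1/2$. Normality of its giant at a fixed time goes back to Stepanov
\cite{Stepanov}. Pittel and Wormald \cite{PittelWormald} proved normality
at time $t_c+\eps$ whenever $\eps^3n\to\infty$; see also Bollob\'as and
Riordan \cite{BollobasRiordan}. Process limits for the binomial model are
due to Enriquez, Faraud, and Lemaire \cite{EFL} and to Corujo, Lemaire,
and Limic \cite{CLL}. The size of the second largest component near
$t_c$ was found by Bollob\'as \cite{Bollobas} and \L uczak \cite{Luczak}.

For other rules the edges are dependent. Bohman and Frieze
\cite{BohmanFrieze} answered a question of Achlioptas by showing that
choice can delay the giant. Spencer and Wormald \cite{SpencerWormald}
and Bohman and Kravitz \cite{BohmanKravitz} identified the critical time
as the blow-up time of the susceptibility. Janson and Spencer
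\cite{JansonSpencer} found the initial growth rate of the giant for the
Bohman--Frieze rule. Bhamidi, Budhiraja, and Wang \cite{BBW} showed that
the multiplicative coalescent describes the window
$t=t_c+O(n^{-1/3})$ for bounded-size rules that choose one of two edges.
For all bounded-size rules, Riordan and Warnke \cite{RiordanWarnke}
proved that, in probability,
\[
 L_1(t_c-\eps)\sim C\eps^{-2}\log(\eps^3n),\qquad
 L_1(t_c+\eps)\sim c\,\eps n,\qquad L_2(t_c+\eps)=o(\eps n)
\]
when $\eps\to0$ and $\eps^3n\to\infty$. Their work leaves open the
limiting distribution of the giant and the order of $L_2(t_c+\eps)$.

Recently Kang and Riordan \cite{KangRiordan} studied the Bohman--Frieze
process by counting tree components. They obtain the limiting
distribution of $L_2(t_c+\eps)$ in part of the supercritical range, and
bounds on the size of the giant when $\eps^6n\to\infty$. The closest
fluctuation result we know is that of Seierstad \cite{Seierstad}. He
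deduces normality of the giant at a fixed time from a first order partial
differential equation, for a class of processes that includes the random
$d$-process. We are not aware of a central limit theorem covering all
bounded-size rules, or of one for the Bohman--Frieze giant as
$t\downarrow t_c$.

We prove functional central limit theorems for every bounded-size rule,
both at fixed supercritical times and throughout the range $\eps\to0$,
$\eps^3n\to\infty$. In all of this range we also find $L_2$ to first
order. Where the theorem of \cite{KangRiordan} on $L_2$ applies, it is
more precise than ours.

Our use of random seeds follows the work of Ma and Sun \cite{MaSun} on
inhomogeneous random graphs. They replace the giant by the mass explored
from random seeds and use an exponential survival factor to remove the
predictable part of its evolution. What remains is a balance equation
with a martingale error. They control this error in a Hilbert space, and
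invert the linearized equation by comparison with a positive vector built
from its solution. Their exploration relies on independent edges, and
their kernel stays away from criticality. Our proof has analogous steps but
a different clock. We average over the seeds, follow the graph process itself,
and lower the seed intensity at the rate that removes the drift of the
survival factors. The derivative to be inverted is of order $\eps$, and
we track this degeneration in every estimate.

The curves along which the intensity is lowered are the characteristics
of an equation for the generating function of the component sizes. Such
equations appear in \cite{KPS,RiordanWarnke,Seierstad}, and martingale
estimates along characteristics are familiar for Dyson Brownian motion
\cite{HuangLandon}. The use of second and third moments before $t_c$
follows \cite{JansonSpencer,BBW}, and the sprinkling argument is
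classical. Apart from standard martingale theorems, all estimates are
proved here. The bound $K$ is what closes the balance equation, and we
make no claim about unbounded rules such as the product rule.

\subsection{Notation}\label{sec:notation}

\paragraph{Convergence.}
Limits are taken as $n\to\infty$ with the rule fixed. We write
$\Rightarrow$ for convergence in distribution; for processes it refers
to the Skorokhod topology on each compact interval. The symbols $\Op$ and
$\op$ have their usual meaning, and \emph{whp} means with probability
tending to one. Positive constants $c,C$ may depend on the rule and on
fixed compact parameter ranges, and $C_H$ may also depend on $H$.
We write $f\asymp g$ if $cg\le f\le Cg$.

\paragraph{Time.}
Random processes are indexed by the grid $n^{-1}\mathbb Z_{\ge0}$ and
are constant between grid points. We put $t^+=t+1/n$ and
$\Delta Y(t)=Y(t^+)-Y(t)$. For such a process,
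$\int_0^tY\,\dd s=n^{-1}\sum_{s<t}Y(s)$. Conditional expectation given
the process up to time $t$ is $\E_t$. A sum $\sum_{\cC}$ runs over the
large components of the current graph.

\paragraph{Martingales.}
We use Doob's inequality, also in Hilbert space, and two results from
\cite{HallHeyde}. First, a martingale started at zero, with jumps at most
$a$ and predictable variation at most $v$, satisfies
$\E\sup|M|^4\le C(v^2+a^4)$. Second, the sums of a square integrable
martingale difference array converge to $\Normal(0,v)$ if the predictable
variation tends to the constant $v$ and the conditional Lindeberg sums
tend to zero, both in probability \cite[Corollary~3.1]{HallHeyde}.

\subsection*{Outline}

Section~\ref{sec:model} introduces the limiting equations and states the
results. Section~\ref{sec:balance} defines the seeded mass, proves that
the limiting derivative is invertible, and derives the balance equation.
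Section~\ref{sec:gaussian} proves the Gaussian limits, and
Section~\ref{sec:second} treats the second largest component.

\section{Model and main results}\label{sec:model}

Let $X(t)\in\R^{\cI}$ be the vector of type proportions. For
$i,j\in\cI$, define the symmetric polynomial kernel
\[
 \kappa_{ij}(x)=\sum_{p\ne q}\
 \sum_{\substack{\mathbf i\in\cI^\ell:\ \mathcal R(\mathbf i)=\{p,q\}\\
                 i_p=i,\ i_q=j}}\ \prod_{r\ne p,q}x_{i_r},
\]
where the first sum is over ordered pairs. Give the next edge a uniform
orientation. If $v,w$ have types $i,j$, this edge equals $(v,w)$ with
conditional probability
\begin{equation}
 \kappa_{ij}(X(t))/(2n^2).
 \label{eq:edge-law}
\end{equation}
Put $b=\kappa_{\omega\omega}$ and
\[
 a_k=\kappa_{k\omega}x_k,\quad d_k=ka_kx_\omega\quad(k\le K),\qquad
 d_k=\frac k2\sum_{\substack{i,j\le K\\i+j=k}}\kappa_{ij}x_ix_j
 \quad(K<k\le2K).
\]
The limiting type proportions solve $x'=F(x)$, with all initial mass
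on type $1$, where
\[
 F_k=\frac k2\sum_{i+j=k}\kappa_{ij}x_ix_j
       -kx_k\sum_{j\in\cI}\kappa_{kj}x_j\quad(k\le K),
 \qquad F_\omega=\sum_{k\le2K}d_k.
\]
The solution stays in the probability simplex. Coefficients written
without an argument are evaluated at $x(t)$. Define
\begin{equation}
 \begin{aligned}
 A(x,\lambda,u)&=b(x)u+\sum_{k\le K}a_k(x)(1-e^{-k\lambda}),\\
 B(x,\lambda,u)&=\sum_{k\le2K}d_k(x)(1-e^{-k\lambda})
                 +u\sum_{k\le K}ka_k(x)e^{-k\lambda}.
 \end{aligned}
 \label{eq:AB}
\end{equation}
Their partial derivatives satisfy $B_u=A_\lambda$. For $\alpha\ge0$, the
\emph{characteristic} started at $\alpha$ is the solution of
\begin{equation}
 \lambda'=-A(x,\lambda,u),\qquad u'=B(x,\lambda,u),\qquad
 \lambda(0)=\alpha,\quad u(0)=0.
 \label{eq:characteristic}
\end{equation}
The derivatives $J=\partial_\alpha\lambda$ and $I=\partial_\alpha u$ solve
\begin{equation}
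 J'=-A_\lambda J-bI,\qquad I'=B_\lambda J+A_\lambda I,\qquad
 J(0)=1,\quad I(0)=0.
 \label{eq:variation}
\end{equation}
Write $J_0,I_0$ for these functions at $\alpha=0$, where $\lambda=u=0$.
The critical time $t_c$ is the first zero of $J_0$. The ratio
$s_2=I_0/J_0$ is the limiting susceptibility of the large components
(Lemma~\ref{lem:subcritical}), so this is the usual critical time.

Lemma~\ref{lem:inverse} shows that for each $T>t_c$ there is exactly one
$\alpha>0$ for which $\lambda$ first vanishes at $T$. We call this the
characteristic \emph{ending at $T$}, and put $\rho(T)=u(T)$.

\subsection{Fixed supercritical times}

The conditional law of the size of the component of a uniform vertex
converges in probability to a deterministic law $(\rho_s(t))_s$ on the
compact space $\overline\N=\N\cup\{\infty\}$; see \eqref{eq:size-law}.
With $\iota(\infty)=\omega$, the component sizes at the two ends of the
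next edge have the limiting law
\[
 \pi_t(s,s')=\tfrac12\kappa_{\iota(s)\iota(s')}(x(t))\rho_s(t)\rho_{s'}(t).
\]
Along the characteristic ending at $T$, let $p(t)\in\R^{\cI}$ solve
\begin{equation}
 p'=-\mathrm DF(x)^{\mathsf T}p-I\nabla_xA-J\nabla_xB,\qquad p(T)=0.
 \label{eq:adjoint}
\end{equation}
For $t<T$, put
\[
 \varphi(s)=\frac{s\,p_{\iota(s)}(t)
       +J(t)s(1-e^{-\lambda(t)s})\ind_{\{s>K\}}}{J(T)},\qquad
 \Phi_t^T(s,s')=\varphi(s+s')-\varphi(s)-\varphi(s').
\]
The function $\varphi$ is linear up to a term that vanishes at infinity.
Hence $\Phi_t^T$ extends continuously to $\overline\N^2$.

\begin{theorem}[Gaussian limit at fixed times]\label{thm:fixed}
For every bounded-size rule,
\[
 \left(\frac{L_1(T)-n\rho(T)}{\sqrt n}\right)_{T>t_c}
 \Rightarrow(Y(T))_{T>t_c},
\]
where $Y$ is a continuous centered Gaussian process with
\begin{equation}
 \E\,Y(T)Y(\tilde T)=\int_0^{T\wedge\tilde T}
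       \Cov_{\pi_t}\bigl(\Phi_t^T,\Phi_t^{\tilde T}\bigr)\,\dd t.
 \label{eq:covariance}
\end{equation}
The variance $\sigma^2(T)=\E\,Y(T)^2$ is finite and strictly positive.
\end{theorem}

Here $\Phi_t^T(s,s')$ measures the effect on $L_1(T)$ of a merger of
sizes $s$ and $s'$ at time $t$. The term containing $p$ accounts for the
influence of that merger on later choices of the rule.

\subsection{Barely supercritical times}

Near $t_c$, the rule enters the limits through two positive constants.
With $I_*=I_0(t_c)$, they are
\begin{equation}
 b_*=b(x(t_c)),\qquad
 \beta=\frac1{I_*^3}\int_0^{t_c}
 \Bigl(J_0^3\sum_{k\le2K}k^2d_k+3I_0J_0^2\sum_{k\le K}k^2a_k\Bigr)\dd t.
 \label{eq:constants}
\end{equation}
By Lemma~\ref{lem:scales}, $\rho(t_c+\eps)\sim2b_*\eps/\beta$ as
$\eps\downarrow0$.

\begin{theorem}[Gaussian limit above the critical window]\label{thm:barely}
For every bounded-size rule, if $\eps\to0$ and $\eps^3n\to\infty$, then
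\[
 \left(\sqrt{\frac\eps n}\,
 \bigl\{L_1(t_c+\eps\tau)-n\rho(t_c+\eps\tau)\bigr\}\right)_{\tau>0}
 \Rightarrow
 \left(\sqrt{\frac2{b_*}}\,\frac{\mathsf B(\tau)}{\tau}\right)_{\tau>0},
\]
where $\mathsf B$ is a standard Brownian motion.
\end{theorem}

\begin{corollary}[Normality throughout the supercritical phase]\label{cor:all}
We have $\sigma^2(t_c+\eps)\sim2/(b_*\eps)$ as $\eps\downarrow0$.
For every bounded sequence $t_n$ with $(t_n-t_c)^3n\to\infty$,
\[
 \frac{L_1(t_n)-n\rho(t_n)}{\sigma(t_n)\sqrt n}\Rightarrow\Normal(0,1).
\]
\end{corollary}

The estimates behind these limits also determine the largest component
outside the giant.

\begin{theorem}[The second largest component]\label{thm:second}
For every bounded-size rule, if $\eps\to0$ and $\eps^3n\to\infty$, then
\[
 L_2(t_c+\eps)=\Bigl(\frac{2\beta}{b_*^2}+\op(1)\Bigr)
                \eps^{-2}\log(\eps^3n).
\]
\end{theorem}

\begin{example}[The Bohman--Frieze rule]
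Take $\ell=4$ and $K=1$. Add $v_1v_2$ if both vertices are isolated,
and add $v_3v_4$ otherwise. Then
$\kappa_{1\omega}=\kappa_{\omega\omega}=\kappa_{11}-2=2(1-x_1^2)$, so
$x_1'=-2x_1^2-2x_1(1-x_1^2)$. For $\eps\to0$ with $\eps^3n\to\infty$,
\[
 \frac{L_1(t_c+\eps)-n\rho(t_c+\eps)}{\sqrt{n/\eps}}
 \Rightarrow\Normal\Bigl(0,\frac1{1-x_1(t_c)^2}\Bigr).
\]
For the Erd\H os--R\'enyi process $b_*=2$, and the corresponding
variance is $1$, in agreement with \cite{PittelWormald}.
\end{example}

\section{Seeded mass and local linearization}\label{sec:balance}

We first compute the effect of one edge on the mass reached from random
seeds. We then study the deterministic characteristics, and finally
compare the two through a balance equation.

Both time regimes are treated together. From now on, either $\eps=1$,
or $\eps\to0$ with $\eps^3n\to\infty$. Put
\[
 \Lambda=\eps^3n,\qquad \delta=\delta(t)=\eps+(t_c-t)_+.
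\]
All times lie in an interval $[0,t_c+C\eps]$, on which
$\int\delta^{-2}\,\dd t=O(1/\eps)$.

The type proportions are easily controlled. By \eqref{eq:edge-law},
$n\E_t\Delta X=F(X)+O(1/n)$, and $|\Delta X|\le C/n$.
Let $M$ be the martingale part of $X$. Doob's and Gronwall's
inequalities, followed by Taylor's formula, give uniformly in $t$
\begin{equation}
 X-x=\Op(n^{-1/2}),\qquad
 (X-x)(t)=M(t)+\int_0^t\mathrm DF(x)(X-x)\,\dd s+\Op(n^{-1}).
 \label{eq:types}
\end{equation}

\subsection{The seeded mass}

Make each vertex a seed independently with probability $1-e^{-\lambda}$,
and explore the large components that contain a seed. A component $\cC$
contains no seed with probability $q_{\cC}=e^{-\lambda|\cC|}$.
At a deterministic time we may also \emph{plant} one permanent seed in a
large component. From then on, the component containing it is denoted by
$\cC_*$, and $q_{\cC_*}=0$. In either case, these survival factors
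multiply when components merge. Define
\[
 U(t,\lambda)=\frac1n\sum_{\cC}|\cC|(1-q_{\cC}),\quad
 Q(t,\lambda)=\frac1n\sum_{\cC}|\cC|(1-q_{\cC})^2,\quad
 V_r(t,\lambda)=\frac1n\sum_{\cC}|\cC|^rq_{\cC},
\]
and $S_r(t)=V_r(t,0)$. Thus $U$ is the explored mass averaged over the
seeds. After planting, $U(t,0)=|\cC_*|/n$ and $S_r$ omits $\cC_*$.
For $\lambda\ge0$ and $r\ge2$,
\begin{equation}
 V_2=\partial_\lambda U,\quad V_3=-\partial_\lambda^2U,\quad
 V_2^2\le V_3,\quad Q\le U,\quad \lambda^{r-1}V_r\le C_rU.
 \label{eq:elementary}
\end{equation}
The act of planting changes $U$ by at most $1/(n\lambda)$ and $V_r$ by
at most $C_r/(n\lambda^r)$.

Let $\xi_t(\lambda)$ be the change in $nU(\cdot,\lambda)$ caused by the
edge added between $t$ and $t^+$.

\begin{lemma}[One step of the seeded mass]\label{lem:step}
For $\lambda$ in a bounded subset of $[0,\infty)$,
\begin{gather}
 \E_t\xi_t=A(X,\lambda,U)V_2+B(X,\lambda,U)+O((1+V_3)/n),
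 \label{eq:drift}\\
 0\le\xi_t\le C\{1+(nV_3)^{1/3}\},\qquad
 \E_t\xi_t^2\le C\{(1+V_3)Q+\lambda^2\},
 \label{eq:xi-bounds}\\
 \E_t(\partial_\lambda\xi_t)^2\le C\{1+V_3^2+Q\,V_5(t,2\lambda)\}.
 \label{eq:xi-derivative}
\end{gather}
\end{lemma}

\begin{proof}
An edge inside a component gives $\xi_t=0$. Otherwise, write $i,j,k$ for
small sizes, and $s,s'$ for large sizes with survival factors $q,q'$.
According to the components joined,
\begin{equation}
 \xi_t=
 \begin{cases}
 (i+j)(1-e^{-(i+j)\lambda})\ind_{\{i+j>K\}},&\text{small and small},\\
 k(1-e^{-k\lambda}q)+sq(1-e^{-k\lambda}),&\text{small and large},\\
 sq(1-q')+s'q'(1-q),&\text{large and large}.
 \end{cases}
 \label{eq:cases}
\end{equation}
Average with \eqref{eq:edge-law}, at first including pairs in one
component. Since $V_1=X_\omega-U$, the three cases contribute
\[
 \sum_{k>K}d_k(1-e^{-k\lambda}),\qquad
 \sum_{k\le K}a_k\bigl\{(kX_\omega+V_2)(1-e^{-k\lambda})
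                       +ke^{-k\lambda}U\bigr\},\qquad bUV_2,
\]
with coefficients evaluated at $X$. Their sum is $AV_2+B$.
The pairs in one component account for $O((1+V_3)/n)$.

The first case of \eqref{eq:cases} is at most $C\lambda$. The second is
at most $C(1-q)$, because $\lambda\le C(1-q)$ and $\lambda sq\le1-q$.
In the third, $(sq)^3\le nV_3$, and the mean square is at most $CV_3Q$.
This proves \eqref{eq:xi-bounds}. The derivatives of the three cases
are bounded by
\[
 C,\qquad C(1+sq+\lambda s^2q),\qquad
 s^2q(1-q')+s'^2q'(1-q)+2ss'qq'.
\]
Squaring, averaging, and using
$\lambda^2V_5(t,2\lambda)\le CV_3(t,\lambda)$ gives
\eqref{eq:xi-derivative}.
\end{proof}

A large component $\cC$ is joined to seeded components at a rate close
to $|\cC|A$. Lowering $\lambda$ at rate $A$ therefore compensates the
drift of $q_{\cC}$. It cancels the term $AV_2$ in \eqref{eq:drift},
which is the reason for the system \eqref{eq:characteristic}.

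\subsection{The limiting derivative}

As in \cite{MaSun}, invertibility comes from testing the linearized
equation against the positive solution of the nonlinear one.

\begin{lemma}[Invertibility along characteristics]\label{lem:inverse}
The time $t_c$ is finite, and $b_*,I_*,\beta>0$. For $\alpha>0$, the
function $\lambda$ has a first zero $T(\alpha)<\infty$, and $J>0$ on
$[0,T(\alpha)]$. With $T(0)=t_c$, the map $T$ is a smooth bijection from
$[0,\infty)$ to $[t_c,\infty)$ with positive derivative. Moreover,
$0<\rho(t)<x_\omega(t)$ for $t>t_c$.
\end{lemma}

\begin{proof}
\noindent Step 1: Positivity.
A sample whose vertices all have type $i$ produces an edge within that
type, so $\kappa_{ii}\ge2x_i^{\ell-2}$. Since $x_1'\ge-Cx_1$, induction
shows that $x_k(t)>0$ for $t>0$ and every power of two $k\le K$.
For the largest such $k$ we get $d_{2k}>0$, with $2k>K$. Hence
$x_\omega$ is strictly increasing, and $b$ is bounded below on
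$[t,\infty)$ for every $t>0$.

Let $\alpha>0$. While $\lambda>0$, the function $u$ is strictly
increasing and $\lambda'\le-bu$. Also
\[
 (x_\omega-u)'=\sum_{k>K}d_ke^{-k\lambda}+(x_\omega-u)A_\lambda,
\]
so $0<u<x_\omega$ for $t>0$. Thus $\lambda$ has a first zero, which is
simple and depends smoothly on $\alpha$. As $A$ is bounded up to that
time, $T(\alpha)\to\infty$ when $\alpha\to\infty$. We also obtain
\[
 B_\lambda=\sum_{k>K}kd_ke^{-k\lambda}
           +(x_\omega-u)\sum_{k\le K}k^2a_ke^{-k\lambda}\ge0.
\]
Likewise, $I_0$ is strictly increasing and $J_0'\le-bI_0$ while
$J_0>0$. Therefore $t_c<\infty$ and $b_*,I_*,\beta>0$.

\par\smallskip\noindent Step 2: Comparison with the characteristic.
Put $W=uJ-\lambda I$ and $g(y)=1-e^{-y}-ye^{-y}$, which is positive for
$y>0$. Equations \eqref{eq:characteristic} and \eqref{eq:variation} give
$W(0)=0$ and
\begin{equation}
 W'=J\Bigl\{\sum_kd_kg(k\lambda)+u\lambda\sum_kk^2a_ke^{-k\lambda}\Bigr\}
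       +I\sum_ka_kg(k\lambda).
 \label{eq:wronskian}
\end{equation}
Suppose that $J$ has a first zero $t\le T(\alpha)$. Then $I\ge0$ on
$[0,t]$, because $B_\lambda\ge0$, and so $W(t)>0$. This contradicts
$W(t)=-\lambda(t)I(t)\le0$. Hence $J>0$, and
$T'(\alpha)=(J/(bu))(T(\alpha))>0$.

\par\smallskip\noindent Step 3: The critical point.
The functions $\lambda/\alpha$ and $u/\alpha$ extend smoothly to
$\alpha=0$, with values $J_0$ and $I_0$. Write
$\lambda(t_c)=\lambda_2\alpha^2+O(\alpha^3)$. The definition of $W$ gives
$W(t_c)=I_*\lambda_2\alpha^2+O(\alpha^3)$. Integration of
\eqref{eq:wronskian} gives
$W(t_c)=\frac12\beta I_*^3\alpha^2+O(\alpha^3)$. Thus
$\lambda_2=\beta I_*^2/2$. Since $J_0'(t_c)=-b_*I_*$, we have, up to
errors $O(\alpha^2+|t-t_c|^2)$,
\begin{equation}
 \lambda/\alpha=I_*\{\tfrac12\beta I_*\alpha-b_*(t-t_c)\},\qquad
 J=I_*\{\beta I_*\alpha-b_*(t-t_c)\}.
 \label{eq:taylor}
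\end{equation}
The implicit function theorem, applied to $\lambda/\alpha$, shows that
$T$ is smooth at zero, with $T'(0)=\beta I_*/(2b_*)>0$.
\end{proof}

\begin{lemma}[Scales of the characteristics]\label{lem:scales}
Let $T=t_c+\eps\tau$, with $\tau$ in a compact subset of $(0,\infty)$.
On the characteristic ending at $T$, uniformly for $0\le t\le T$,
\[
 \lambda\asymp\eps(T-t),\qquad u\le C\eps,\qquad
 0\le I\le C,\qquad J\asymp\delta.
\]
For $t\le t_c-\eps$ we have $J_0\asymp\delta$ and
$|I/J-s_2|\le C\eps\delta^{-2}$. If $\eps\to0$, then at time
$t_c+\eps\theta$, uniformly for bounded $\theta\le\tau$,
\begin{equation}
 \frac u\eps\to\frac{2b_*\tau}\beta,\qquad
 \frac\lambda{\eps^2}\to\frac{2b_*^2\tau(\tau-\theta)}\beta,\qquad
 I\to I_*,\qquad \frac J\eps\to I_*b_*(2\tau-\theta).
 \label{eq:scaled-characteristic}
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inverse} gives $\alpha\asymp\eps$. Consider the compact
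set $\{0\le\alpha\le C,\ 0\le t\le T(\alpha)\}$. There, the smooth
function $\lambda/\alpha$ vanishes only at $t=T(\alpha)$, with nonzero
time derivative. The function $J$ vanishes only at $(t,\alpha)=(t_c,0)$.
Near that point, $b_*(t-t_c)\le\frac12\beta I_*\alpha+O(\alpha^2)$, so
\eqref{eq:taylor} gives $J\asymp\alpha+(t_c-t)_+$. This proves the
orders of magnitude. The bound on $I/J-s_2$ follows from
$|I-I_0|+|J-J_0|\le C\eps$. Finally, substitute
$\alpha I_*=2b_*\eps\tau/\beta+O(\eps^2)$ in \eqref{eq:taylor}.
\end{proof}

Fix $t$. As $\alpha$ runs through the positive values with
$T(\alpha)>t$, the number $\lambda(t)$ increases from $0$ to $\infty$.
We may therefore define a smooth function $\overline U$ by
$\overline U(t,\lambda(t))=u(t)$, and
$\partial_\lambda\overline U=I/J$. Put
\begin{equation}
 \cU(\theta,\mu)=
 \begin{cases}
 \overline U(t_c+\theta,\mu),&\eps=1,\\[2pt]
 \beta^{-1}\bigl(b_*\theta+\sqrt{b_*^2\theta^2+2\beta\mu}\,\bigr),
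                            &\eps\to0.
 \end{cases}
 \label{eq:profile}
\end{equation}
This function is smooth for $\mu>0$, and up to $\mu=0$ when $\theta>0$.
By \eqref{eq:scaled-characteristic}, in both regimes, at time
$t_c+\eps\theta$ and uniformly as in Lemma~\ref{lem:scales},
\begin{equation}
 u/\eps=\cU(\theta,\lambda/\eps^2)+o(1),\qquad
 \eps I/J=\partial_\mu\cU(\theta,\lambda/\eps^2)+o(1).
 \label{eq:profile-match}
\end{equation}
In particular, $\rho(t_c+\eps\tau)/\eps\to\cU(\tau,0)$.

\subsection{The balance equation}

Fix a characteristic as in Lemma~\ref{lem:scales}. For $t>T$, set
$\lambda(t)=0$ and $J(t)=J(T)$. Along the characteristic, the quantities
$V_r$, $Q$, and $\xi_t$ at time $t$ are evaluated at intensity
$\lambda(t^+)$. For $t\le T$, define
\begin{align*}
 y(t)&=U(t,\lambda(t))-u(t),\qquad z(t)=J(t)y(t),\\
 \zeta(t)&=b(X)V_2-b(x)I/J+A_\lambda(X,\lambda)-A_\lambda(x,\lambda),\\
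 e(t)&=\{A(X,\lambda,u)-A(x,\lambda,u)\}V_2
         +B(X,\lambda,u)-B(x,\lambda,u).
\end{align*}
The edge noise and the type perturbation are
\[
 N^T(t)=\int_0^tJ(s^+)(\xi_s-\E_s\xi_s)\,\dd s,\qquad
 \Gamma^T(t)=\int_0^tJ(s^+)e(s)\,\dd s.
\]
The process $N^T$ is a martingale, and is defined after $T$ as well.
Call a time \emph{$H$-regular} if
\begin{equation}
 |X-x|\le Hn^{-1/2},\qquad V_2\le H\delta^{-1},\qquad
 V_3\le H\delta^{-3},\qquad Q\le H\eps^2\delta^{-1}.
 \label{eq:regular}
\end{equation}

\begin{lemma}[The balance equation]\label{lem:balance}
Suppose that the planted seed, if there is one, is planted at a time in
$[t_c,T-c\eps]$. If $t\le T$ and all times before $t$ are $H$-regular, then
\begin{equation}
 \Bigl|z(t)-\int_0^t\zeta z\,\dd s-N^T(t)-\Gamma^T(t)\Bigr|
 \le\frac{C_H}{n\eps},\qquad |\Gamma^T(t)|\le\frac{C_H\eps}{\sqrt n}.
 \label{eq:balance}
\end{equation}
At every $H$-regular time,
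\begin{equation}
 |\Delta N^T|\le C_Hn^{-2/3},\qquad
 \E_t(\Delta N^T)^2\le C_H\eps^2n^{-2}\delta^{-2}.
 \label{eq:noise}
\end{equation}
\end{lemma}

\begin{proof}
Carry out a step by first changing the intensity and then adding the
edge. Taylor's formula gives
\[
 n\{U(t,\lambda(t^+))-U(t,\lambda(t))\}
 =-A(x,\lambda,u)V_2+O((1+V_3)/n).
\]
Also $n\Delta u=B(x,\lambda,u)+O(1/n)$ and
$U(t,\lambda(t^+))=u+y+O(V_2/n)$. The functions $A$ and $B$ are affine
in their last argument. Hence \eqref{eq:drift} and $V_2^2\le V_3$ yield
\[
 n\Delta y=\{b(X)V_2+A_\lambda(X,\lambda)\}y+e
           +\xi_t-\E_t\xi_t+O((1+V_3)/n).
\]
Now use $\Delta z=J(t^+)\Delta y+y\Delta J$, equation
\eqref{eq:variation}, and $|y|\le1$. At a regular time,
\[
 |n\Delta z-\zeta z-J(t^+)(e+\xi_t-\E_t\xi_t)|\le C_Hn^{-1}\delta^{-2}.
\]
We have $z(0)=0$, and planting changes $z$ by at most
$J/(n\lambda)=O(1/(n\eps))$. Summation proves the first bound in
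\eqref{eq:balance}. The second follows from
$|e|\le C(\lambda+u)(1+V_2)|X-x|$. Finally, \eqref{eq:noise} follows from
\eqref{eq:xi-bounds}, \eqref{eq:regular}, and $J\asymp\delta$.
\end{proof}

By \eqref{eq:noise}, the scale of $N^T$ is $\sqrt{\eps/n}$. Relative to
this scale, its jumps are $O(\Lambda^{-1/6})$ and the remainder in
\eqref{eq:balance} is $O(\Lambda^{-1/2})$. The remaining inputs are
established as follows.

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\hline
Property & Reference\\
\hline
Regularity before $t_c-\eps$ & Lemma~\ref{lem:subcritical}\\
Regularity while $\lambda$ is of order $\eps^2$ & Lemma~\ref{lem:lln}\\
Regularity as $\lambda\downarrow0$, and $U(T,0)=L_1(T)/n$
 & Lemma~\ref{lem:giant}\\
$\int|\zeta|\,\dd t\to0$, and tightness of the noise
 & Lemma~\ref{lem:linearization}\\
\hline
\end{tabular}
\end{center}

\section{Proofs of the Gaussian limits}\label{sec:gaussian}

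Moment bounds and the balance equation first give a law of large numbers
for the seeded mass. That law identifies the giant and controls the other
components. A second use of the balance equation then gives the
fluctuations.

\subsection{Moment estimates and first order limits}

\begin{lemma}[Moments before the critical window]\label{lem:subcritical}
With no planted seed,
\[
 \sup_{t\le t_c-\eps}\delta^2|S_2-s_2|=\op(\eps),\qquad
 \sup_{t\le t_c-\eps}\delta^3S_3=\Op(1).
\]
\end{lemma}

\begin{proof}
Put $\bar a=\sum_kka_k$ and $\bar d=\sum_kkd_k$. By \eqref{eq:variation},
\[
 s_2'=bs_2^2+2\bar as_2+\bar d,\qquad J_0'=-(\bar a+bs_2)J_0.
\]
Expanding the square and the cube of a merged size and using
\eqref{eq:edge-law}, we obtain
\begin{align*}
 n\E_t\Delta S_2&=b(X)S_2^2+2\bar a(X)S_2+\bar d(X)+O((1+S_4)/n),\\
 n^2\E_t(\Delta S_2)^2&\le C(1+S_3)^2,\\
 n\E_t\Delta S_3&\le3\{\bar a(X)+b(X)S_2\}S_3+C(1+S_2).
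\end{align*}
Here $S_4\le(nS_3)^{1/3}S_3$. Let $w=J_0^2(S_2-s_2)$. Stop at
$t_c-\eps$, or earlier when one of
\[
 |X-x|\le Hn^{-1/2},\qquad |w|\le\eps\Lambda^{-1/4},\qquad J_0^3S_3\le H
\]
fails. Before stopping, $S_2\le C/\delta$ with $C$ independent of $H$.
The factor $J_0^2$ removes the terms linear in $S_2-s_2$, leaving
\[
 |n\E_t\Delta w|\le Cw^2\delta^{-2}+C_H(n^{-1/2}+n^{-2/3}\delta^{-2}).
\]
The integral of this bound is at most $C_H\eps\Lambda^{-1/2}$.
The martingale part of $w$ has variance at most
$C_Hn^{-1}\int\delta^{-2}\,\dd t\le C_H\eps^2/\Lambda$.
By Doob's inequality, whp the stop is not caused by $w$.

Similarly, the factor $J_0^3$ removes the main term in the drift of $S_3$:
\[
 n\E_t\Delta(J_0^3S_3)\le C+C_H\eps\Lambda^{-1/4}\delta^{-2}.
\]
The stopped value of $J_0^3S_3$ thus has mean at most $C+o(1)$, and it
causes the stop with probability at most $C/H+o(1)$. Let $H\to\infty$
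and use \eqref{eq:types}.
\end{proof}

For $t\le t_c-\eps$ we have $0\le S_2-V_2\le\lambda S_3$,
$V_3\le S_3$, $Q\le\lambda^2S_3$, and $\lambda\le C\eps\delta$.
Consequently, the bounds
\begin{equation}
 |X-x|\le Hn^{-1/2},\qquad \delta^2|S_2-s_2|\le\eps,\qquad
 \delta^3S_3\le H
 \label{eq:early}
\end{equation}
make such a time $C_H$-regular. By Lemma~\ref{lem:scales}, they also give
\begin{equation}
 |V_2-I/J|+|\zeta|\le C_H\eps\delta^{-2}.
 \label{eq:zeta}
\end{equation}
For $t_c-\eps\le t\le T$ we have $\delta\asymp\eps$, so
\eqref{eq:zeta} follows from regularity alone.

\begin{lemma}[First order limit of the seeded mass]\label{lem:lln}
At $(t,\lambda)=(t_c+\eps\theta,\eps^2\mu)$,
\[
 \eps^{-1}U\to\cU,\qquad \eps V_2\to\partial_\mu\cU,\qquad
 \eps^3V_3\to-\partial_\mu^2\cU
\]
in probability, uniformly on compact sets of $(\theta,\mu)$ with $\mu>0$
and $t\ge0$. This holds with or without a planted seed.
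\end{lemma}

\begin{proof}
A planted seed changes the three quantities by $O(1/\Lambda)$, so we
omit it. Fix $(\theta,\mu)$. By Lemma~\ref{lem:scales} and monotonicity
in $\alpha$, the point $(t_c+\eps\theta,\eps^2\mu)$ lies on a
characteristic ending at $t_c+\eps\tau_n$, where $\tau_n$ converges to a
number greater than $\max(\theta,0)$. Follow this characteristic up to
time $t_c+\eps\theta$. Stop earlier if $|y|>\eps$, if
$|X-x|>Hn^{-1/2}$, or if \eqref{eq:early} fails at a time at most
$t_c-\eps$.

Between $t_c-\eps$ and the stop, $\lambda\ge c\eps^2$ and $U\le C\eps$.
By \eqref{eq:elementary}, these times are $C_H$-regular. Thus all times
before the stop are regular and satisfy \eqref{eq:zeta}, so
$\int|\zeta|\,\dd t\le C_H$. Lemma~\ref{lem:balance}, with Doob's and
Gronwall's inequalities, gives $\sup|z|=\Op(\sqrt{\eps/n})$ up to and
including the stop. Since $J\ge c\eps$, it follows that
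$\sup|y|=\Op(\eps\Lambda^{-1/2})$. Hence whp $y$ does not cause the stop.
Letting $H\to\infty$ and using \eqref{eq:profile-match} proves the first
limit at $(\theta,\mu)$.

The function $U$ is nondecreasing in both variables and $\cU$ is
continuous, so the convergence is locally uniform. In the variable
$\lambda$, the function $U$ is concave and $V_2$ is convex. Bounding
derivatives by difference quotients gives the second limit and then the
third.
\end{proof}

For $\eps=1$, this is convergence of Laplace transforms. Together with
\eqref{eq:types}, it gives the law on $\overline\N$ used in
Section~\ref{sec:model}:
\begin{equation}
 \rho_k(t)=x_k(t)\quad(k\le K),\qquad
 \sum_{K<s\le\infty}\rho_s(t)(1-e^{-\lambda s})=\overline U(t,\lambda).
 \label{eq:size-law}
\end{equation}
Letting $\lambda\downarrow0$ shows that $\rho_\infty(t)=\rho(t)$ for $t>t_c$.

\begin{lemma}[The giant and the remaining components]\label{lem:giant}
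Fix $0<\tau_0<\tau_2$, and plant a seed in the largest component at time
$t_c+\eps\tau_0$. Whp $\cC_*$ is the largest component throughout
$[t_c+\eps\tau_0,t_c+\eps\tau_2]$. Uniformly on this interval,
\[
 L_1/n=\rho+\op(\eps),\qquad S_r=\Op(\eps^{3-2r})\quad(2\le r\le5).
\]
\end{lemma}

\begin{proof}
\noindent Step 1: The giant.
Let $t=t_c+\eps\theta$, with $\theta$ in a compact subset of
$(0,\infty)$, and fix a small $\eta>0$. A component of size at least
$\eta\eps n$ has survival factor $o(1)$ at intensity $\eps^2\mu$.
Apply Lemma~\ref{lem:lln} and let $\mu\downarrow0$. Uniformly in $t$,
these components have total size at most $n\rho(t)+\op(\eps n)$.

For a lower bound, fix $\theta$ and $D\ge1$, and put $k=D\eps^{-2}$.
Let $Z$ be the set of vertices in large components of size at least $k$
at time $t'=t-\eta\eps$. With no planted seed,
\[
 U(t',\lambda)\le|Z|/n+2\lambda k\,U(t',1/k),\qquad
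 |Z|/n\le2U(t',\eps^2).
\]
Taking $\lambda=\eps^2\mu$ and letting $\mu\downarrow0$ gives
$|Z|\ge n\rho(t')-\op(\eps n)$. Also whp $|Z|\le C\eps n$, so $Z$ meets
at most $C\Lambda/D$ components. Suppose that $b(X)\ge c$ and that no
component contains more than $|Z|-\eta\eps n$ vertices of $Z$. Then the
next step merges two components meeting $Z$ with probability at least
$c\eta\eps^2$. By Markov's inequality, this situation lasts for
$\eta\eps n$ steps with probability at most $C/(D\eta^2)$.
Let $D\to\infty$ and then $\eta\downarrow0$ to obtain
$L_1(t)\ge n\rho(t)-\op(\eps n)$.

Monotonicity of $L_1$ makes this bound uniform in $t$. The upper bound
then gives $L_2=\op(\eps n)$ uniformly. Hence whp $\cC_*$ remains the
largest component.

\par\smallskip\noindent Step 2: Absorption by the giant.
Plant the seed at $t_-=t_c+\eps\tau_0/2$ instead. By Step~1, whp this
does not change $\cC_*$ on the interval in the statement. For
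$\mu\in(0,1]$, put $k=(\mu\eps^2)^{-1}$ and
\[
 P=\frac1n\sum_{\cC\ne\cC_*}|\cC|\min(1,|\cC|/k)
 \le2\{U(t,1/k)-U(t,0)\}.
\]
Whp, throughout $[t_-,t_c+\eps\tau_2]$, we have $P\le C\mu\eps$,
$|\cC_*|\ge c\eps n$, and $b(X)\ge c$, with constants independent of
$\mu$. Stop when one of these fails.

Mergers with $\cC_*$ contribute at most $-c\eps S_6$ to
$n\E_t\Delta S_5$. Steps involving a small component contribute at most
$C(1+S_5)$. For $s'\le s$ we have $(s+s')^5-s^5-s'^5\le30s^4s'$, so the
remaining mergers contribute at most
\[
 \frac Cn\sum_{\cC\ne\cC_*}|\cC|^5\max(|\cC|,k)\,P
 \le CPS_6+Ck^5P^2.
\]
Fix $\mu$ so small that the first term is at most half the absorption
term. Then
\[
 n\E_t\Delta S_5\le-c\eps S_6+CS_5+C\eps^{-8}.
\]

\par\smallskip\noindent Step 3: Removing the initial value.
Let $h(t)=((t-t_-)/\eps)^5$ and $\vartheta=(t^+-t_-)/\eps\le C$, with
$t_-$ rounded to the grid. We obtain
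\[
 n\E_t\Delta(hS_5)
 \le C\eps^{-1}\vartheta^4S_5-c\eps\vartheta^5S_6+C\eps^{-8}.
\]
A component of size $s$ makes a positive contribution to the first two
terms only if $\vartheta s\le C\eps^{-2}$. That contribution is at most
$C\eps^{-9}n^{-1}s\min(1,s/k)$. The right side is therefore at most
$C\eps^{-9}P+C\eps^{-8}\le C\eps^{-8}$.
The nonnegative process $hS_5$ starts at zero, and the time interval has
length $O(\eps)$. Optional stopping and Markov's inequality give
$\sup hS_5=\Op(\eps^{-7})$. This proves the case $r=5$. The other cases
follow from $S_r\le k^{r-1}P+k^{r-5}S_5$.
\end{proof}

\subsection{Uniform linearization}

Fix $0<\tau_1<\tau_2$, and let $T=t_c+\eps\tau$ with
$\tau\in[\tau_1,\tau_2]$. Plant a seed in the largest component at time
$t_0=t_c+\eps\tau_1/2$. Given $D\ge1$, call a time \emph{central} if
$t_c-D\eps\le t\le T-\eps/D$. Lemma~\ref{lem:lln} applies at central
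times. The other times in $[0,T]$ satisfy
\begin{equation}
 \eps\int_{\text{noncentral}}\delta^{-2}\,\dd t\le C/D+o(1).
 \label{eq:noncentral}
\end{equation}

\begin{lemma}[Linearization and tightness]\label{lem:linearization}
Uniformly over grid values of $T$ in this range,
\begin{gather}
 \int_0^T\bigl(|V_2-I/J|+|\zeta|\bigr)\,\dd t=\op(1),
 \label{eq:derivative-convergence}\\
 J(T)\Bigl\{\frac{L_1(T)}n-\rho(T)\Bigr\}
 =N^T(T)+\Gamma^T(T)+\op(\sqrt{\eps/n}).
 \label{eq:linearization}
\end{gather}
The processes $\tau\mapsto\sqrt{n/\eps}\,N^T(T)$ are tight, and their
limit points are continuous.
\end{lemma}

\begin{proof}
\noindent Step 1: Regularity.
Stop at $t_c+\eps\tau_2$, or earlier if one of the following fails:
$H$-regularity for all these characteristics; the bounds
\eqref{eq:early}, for $t\le t_c-\eps$; and $S_5\le H\eps^{-7}$, for
$t\ge t_0$. The probability of an early stop tends to zero as
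$n\to\infty$ and then $H\to\infty$. Before $t_c-\eps$, this is
Lemma~\ref{lem:subcritical} and the discussion following it. Between
$t_c-\eps$ and $t_0$, we have $\lambda\asymp\eps^2$ and use
Lemma~\ref{lem:lln}. After $t_0$, we use $V_r\le S_r$,
Lemma~\ref{lem:giant}, and $Q\le U=\Op(\eps)$.

At central times, Lemma~\ref{lem:lln} and \eqref{eq:profile-match} make
the integrand in \eqref{eq:derivative-convergence} uniformly
$\op(1/\eps)$. The other times are handled by \eqref{eq:zeta} and
\eqref{eq:noncentral}. Letting $D\to\infty$ and then $H\to\infty$ proves
\eqref{eq:derivative-convergence}.

\par\smallskip\noindent Step 2: A Hilbert space martingale.
Write $Z(\tau,t)$ for $\sqrt{n/\eps}\,N^T(t)$, stopped as in Step~1.
Since $\partial_\tau\alpha=O(\eps)$, the functions $J(t)$ and
$\lambda(t)$, frozen after $T$, are Lipschitz in $\tau$, with
$|\partial_\tau J|\le C\eps$ and $|\partial_\tau\lambda|\le C\eps\delta$.
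Before the stop,
\[
 Q\,V_5(t,2\lambda)\le C_H\delta^{-6}.
\]
For $t<t_0$ this follows from $\lambda\ge c\eps\delta$ and
$\lambda^2V_5(t,2\lambda)\le CV_3$. For $t\ge t_0$ it follows from the
bound on $S_5$. Lemma~\ref{lem:step} now gives
\[
 \E_t\{\partial_\tau(J\xi_t)\}^2
 \le C\eps^2\E_t\xi_t^2+C\eps^2\delta^4\E_t(\partial_\lambda\xi_t)^2
 \le C_H\eps^2\delta^{-2}.
\]
Regard $Z(\cdot,t)$ as a martingale in the Sobolev space
$W^{1,2}([\tau_1,\tau_2])$. The last bound, \eqref{eq:noise}, and Doob's
inequality show that
\[
 \E\sup_t\|Z(\cdot,t)\|_{W^{1,2}}^2\le C_H.
\]
Thus $\sup|Z|=\Op(1)$, and
$|Z(\tau,t)-Z(\tau',t)|\le\Op(1)|\tau-\tau'|^{1/2}$ uniformly.

Take a net of mesh $\eta$ in $[\tau_1,\tau_2]$. For a net point $\tau'$,
with end time $T'$, the fourth moment inequality and \eqref{eq:noise} give
\[
 \E\sup_{|t-T'|\le\eta\eps}|Z(\tau',t)-Z(\tau',T')|^4\le C_H\eta^2+o(1).
\]
There are $O(1/\eta)$ net points. A union bound and the H\"older estimate
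show that the modulus of continuity of $\tau\mapsto Z(\tau,T)$ at scale
$\eta$ tends to zero in probability, as $n\to\infty$ and then
$\eta\downarrow0$. This proves the tightness assertion.

\par\smallskip\noindent Step 3: Return to the giant.
Equation \eqref{eq:balance}, Step~2, and Gronwall's inequality give
$z=\Op(\sqrt{\eps/n})$, uniformly in $t$ and $T$. By
\eqref{eq:derivative-convergence}, the integral in \eqref{eq:balance} is
$\op(\sqrt{\eps/n})$. Since $\lambda(T)=0$, Lemma~\ref{lem:giant} shows
that whp $y(T)=L_1(T)/n-\rho(T)$ for all grid values of $T$. This is
\eqref{eq:linearization}.
\end{proof}

Rounding $T$ to the grid changes $n\rho(T)$ by $O(1)$, so it remains to
identify finite dimensional distributions. Unless there is an early stop,
\eqref{eq:noise} bounds the normalized jumps by $C_H\Lambda^{-1/6}$.
The conditional Lindeberg sums therefore tend to zero in probability.
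By \eqref{eq:noise} and \eqref{eq:noncentral}, noncentral times contribute
at most $C_H/D+o(1)$ to a normalized predictable covariation. It is
enough to compute conditional covariances at central times and then let
$D\to\infty$.

\subsection{The limit at fixed times}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\eps=1$.

\par\smallskip\noindent Step 1: The type perturbation.
By \eqref{eq:types} and \eqref{eq:derivative-convergence}, uniformly in $T$,
\[
 \Gamma^T(T)=\int_0^T(I\nabla_xA+J\nabla_xB)\cdot(X-x)\,\dd t
              +\op(n^{-1/2}).
\]
The integral is Lipschitz in $T$ with constant $\Op(n^{-1/2})$. With
Lemma~\ref{lem:linearization}, this proves tightness and continuity of
the limit. Summation by parts in $p\cdot(X-x)$, using \eqref{eq:adjoint}
and \eqref{eq:types}, identifies the integral as
\[
 \sum_{t<T}p(t)\cdot\Delta M(t)+\Op(n^{-1}).
\]
Consequently,
\[
 \frac{L_1(T)-n\rho(T)}{\sqrt n}
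 =\frac1{\sqrt n}\sum_{t<T}(\chi_t^T-\E_t\chi_t^T)+\op(1),\qquad
 \chi_t^T=\frac{J(t^+)\xi_t+n\,p(t)\cdot\Delta X(t)}{J(T)}.
\]
The term $n\,p\cdot\Delta X$ is bounded, so the preceding remarks on
jumps and noncentral times apply to this sum.

\par\smallskip\noindent Step 2: The covariance.
Let $t$ be central, and let $s,s'$ be the component sizes at the ends of
the next edge. If the components differ, then
$\chi_t^T=\Phi_t^T(s,s')+o(1)$; the planted seed affects only the error,
because $|\cC_*|\to\infty$. If they coincide, then $\chi_t^T=0$. This
exception has no effect in the limit. Indeed, $\Phi_t^T(s,s)\to0$ as
$s\to\infty$, while an edge falls inside a component of bounded size with
probability $O(1/n)$.

The conditional law of $(s,s')$ converges to $\pi_t$, and $\Phi_t^T$ is
continuous and uniformly bounded at central times. By bounded
convergence, the predictable covariations converge to
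\eqref{eq:covariance}. This integral is finite by \eqref{eq:noise}.
The martingale central limit theorem and the Cram\'er--Wold device give
the finite dimensional limits.

\par\smallskip\noindent Step 3: Nondegeneracy.
Let $t_c<t<T$. Since $0<\rho(t)<x_\omega(t)$, there is a finite $s>K$
with $\rho_s(t)>0$. The law $\pi_t$ charges both $(\infty,\infty)$ and
$(\infty,s)$. At these points $\Phi_t^T$ equals $0$ and
$J(t)se^{-\lambda(t)s}/J(T)>0$, respectively. Hence $\sigma^2(T)>0$.
\end{proof}

\subsection{The limit at barely supercritical times}

\begin{proof}[Proof of Theorem~\ref{thm:barely}]
Now $\Gamma^T=\Op(\eps/\sqrt n)=\op(\sqrt{\eps/n})$, so only the edge
noise remains in \eqref{eq:linearization}.

\par\smallskip\noindent Step 1: The conditional covariance.
Take $\tau\le\tilde\tau$, and mark the second characteristic by a tilde.
Let $t=t_c+\eps\theta$ be central for the first. By \eqref{eq:drift},
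$\E_t\xi_t$ and $\E_t\tilde\xi_t$ are $\Op(1)$. Steps involving a small
component contribute $O(1)$ to $\E_t\xi_t\tilde\xi_t$. By the third case
of \eqref{eq:cases}, the other steps contribute
\begin{align*}
 b(X)\bigl[&V_3(\lambda+\tilde\lambda)
       \{U(\lambda)+U(\tilde\lambda)-U(\lambda+\tilde\lambda)\}\\
 &+\{V_2(\lambda)-V_2(\lambda+\tilde\lambda)\}
   \{V_2(\tilde\lambda)-V_2(\lambda+\tilde\lambda)\}\bigr]
 +O(V_4(\lambda+\tilde\lambda)/n).
\end{align*}
The error comes from pairs in one component. It is
$\Op(\eps^{-2}/\Lambda)$ by \eqref{eq:elementary}. Put
\[
 j=b_*(2\tau-\theta),\qquad \tilde\jmath=b_*(2\tilde\tau-\theta),\qquad
 r=(j^2+\tilde\jmath^{\,2}-b_*^2\theta^2)^{1/2}.
\]
By \eqref{eq:scaled-characteristic}, these are the limits of the square
root in \eqref{eq:profile} at $\lambda$, $\tilde\lambda$, and
$\lambda+\tilde\lambda$. Lemma~\ref{lem:lln} shows that $\eps^2$ times
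the conditional covariance of $\xi_t$ and $\tilde\xi_t$ converges to
\[
 G(\theta)=b_*\Bigl\{\frac{b_*\theta+j+\tilde\jmath-r}{r^3}
 +\Bigl(\frac1j-\frac1r\Bigr)\Bigl(\frac1{\tilde\jmath}-\frac1r\Bigr)\Bigr\}.
\]

\par\smallskip\noindent Step 2: Integration.
As $J/\eps\to I_*j$, the normalized predictable covariation of $N^T$ and
$N^{\tilde T}$ at time $T$ converges to
$I_*^2\int_{-\infty}^\tau j\tilde\jmath\,G\,\dd\theta$.
We have $j'=\tilde\jmath\,'=-b_*$ and
$r'=-b_*(b_*\theta+j+\tilde\jmath)/r$. Therefore
\[
 j\tilde\jmath\,G
 =b_*\Bigl\{1-\frac{j+\tilde\jmath}r
       +\frac{j\tilde\jmath\,(b_*\theta+j+\tilde\jmath)}{r^3}\Bigr\}
 =\frac{\dd}{\dd\theta}\Bigl(b_*\theta+\frac{j\tilde\jmath}r\Bigr).
\]
The function being differentiated is $O(1/|\theta|)$ as
$\theta\to-\infty$. At $\theta=\tau$ we have $j=b_*\tau$ and
$r=\tilde\jmath$, so it equals $2b_*\tau$. The limiting covariance is thus
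$2b_*I_*^2\min(\tau,\tilde\tau)$.

The martingale central limit theorem and tightness give
$\sqrt{n/\eps}\,N^T(T)\Rightarrow I_*\sqrt{2b_*}\,\mathsf B(\tau)$ as a
process. Divide by $J(T)/\eps\to I_*b_*\tau$ in
\eqref{eq:linearization} to finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Both theorems hold along any subsequence of $n$. Given
$\eps_i\downarrow0$, use Theorem~\ref{thm:fixed} to choose $n_i$ so large
that $\eps_i^3n_i\to\infty$ and the standardized giant at time
$t_c+\eps_i$ converges to $\Normal(0,1)$ along $(n_i)$.
Theorem~\ref{thm:barely} at $\tau=1$ forces
$\eps_i\sigma^2(t_c+\eps_i)\to2/b_*$.
For the second assertion, pass to a subsequence on which $t_n$ converges.
Apply Theorem~\ref{thm:barely} if the limit is $t_c$, and
Theorem~\ref{thm:fixed} with continuity of $Y$ otherwise.
\end{proof}

\section{Proofs for the second largest component}\label{sec:second}

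The upper bound uses the seeded mass at a negative intensity. The lower
bound builds a component by repeatedly merging pairs of similar size.
Throughout this section $\eps\to0$, and
\[
 \psi(\theta)=\frac{b_*^2\theta^2}{2\beta},\qquad
 \nu_\theta(\dd r)=\frac{e^{-\psi(\theta)r}}{\sqrt{2\pi\beta}\,r^{3/2}}\,\dd r
 \quad(\theta,r>0).
\]
The identity
$\int_0^\infty(1-e^{-ar})r^{-3/2}\,\dd r=2\sqrt{\pi a}$ gives
\begin{equation}
 \cU(\theta,\mu)=\frac{2b_*\theta}\beta+\int(1-e^{-\mu r})\,\nu_\theta(\dd r),
 \qquad\mu>-\psi(\theta),
 \label{eq:levy}
\end{equation}
where $\cU$ is extended by the formula in \eqref{eq:profile}.

Fix $\tau_0\in(0,1/2]$, and plant a seed in the largest component at time
$t_c+\eps\tau_0$. At time $t_c+\eps\theta$, let $\nu_\theta^n$ place mass
$|\cC|/(\eps n)$ at $\eps^2|\cC|$ for each large $\cC\ne\cC_*$.
The measure $r\,\nu_\theta^n(\dd r)$ has Laplace transform $\eps V_2$ and
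first moment $\eps^3S_3$. Lemmas~\ref{lem:lln} and~\ref{lem:giant}
therefore give
\begin{equation}
 r\,\nu_\theta^n(\dd r)\longrightarrow r\,\nu_\theta(\dd r)
 \quad\text{weakly on }[0,\infty),
 \label{eq:size-measure}
\end{equation}
in probability and uniformly for $\theta\in[\tau_0,1]$. The limits have
no atoms, so integrals of continuous functions over bounded intervals
converge uniformly as well.

\subsection{The upper bound}

\begin{lemma}[An exponential moment]\label{lem:upper}
Put $\gamma(\theta)=\psi(\theta)-\psi(\tau_0)$. Then
$\eps V_2(t_c+\eps,-\eps^2\gamma(1))=\Op(1)$.
\end{lemma}

\begin{proof}
At time $t=t_c+\eps\theta$, $\tau_0\le\theta\le1$, use the intensity
$\lambda=-\eps^2\gamma(\theta)$. Now $q_{\cC}\ge1$ for $\cC\ne\cC_*$.
A merger of two large components other than $\cC_*$ changes $nV_2$ by
\[
 s^2q(q'-1)+s'^2q'(q-1)+2ss'qq'\ge0,
\]
so including pairs in one component gives an upper bound. A merger with
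$\cC_*$ changes $nV_2$ by $-s^2q$. Together, these steps contribute at
most $b(X)(V_2^2-UV_3)$ to $n\E_t\Delta V_2$. Steps involving a small
component contribute at most $C(1+V_2+\eps^2V_3)$. The intensity decreases
by $\eps(\psi'(\theta)+o(1))/n$ in a step, which multiplies every
$q_{\cC}$ by $1+O(\eps)$. Hence
\begin{equation}
 n\E_t\Delta V_2\le b(X)V_2^2
   -\{b(X)U-\eps\psi'(\theta)-o(\eps)\}V_3+C(1+V_2),
 \label{eq:exponential-drift}
\end{equation}
with the right side evaluated at $\lambda(t^+)$.

Stop when $\eps V_2>H$. Split $V_r=V_r^\le+V_r^>$ according to whether
$\eps^2|\cC|\le D$. Before the stop,
\[
 V_1^>\le2H\eps/D,\qquad (V_2^>)^2\le V_1^>V_3\le2H\eps V_3/D.
\]
We have $\cU(\theta,-\gamma)=b_*(\theta+\tau_0)/\beta$ and
$\partial_\mu\cU(\theta,-\gamma)=1/(b_*\tau_0)$. By \eqref{eq:levy},
\eqref{eq:size-measure}, and Lemma~\ref{lem:giant}, whp the bounds
\[
 \frac{U+V_1^>}\eps\ge\frac{b_*(\theta+\tau_0)}\beta-\frac1D,\qquad
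 \eps V_2^\le\le\frac2{b_*\tau_0},\qquad |b(X)-b_*|\le\frac1D
\]
hold throughout. Stop also if one of them fails.

Since $\psi'(\theta)=b_*^2\theta/\beta$, the braces in
\eqref{eq:exponential-drift} are at least $\eps b_*^2\tau_0/(2\beta)$
when $D$ is large in terms of $H$. Increasing $D$, the negative term also
absorbs $2b(X)(V_2^>)^2$. Thus $n\E_t\Delta V_2\le C\eps^{-2}$ before
the stop, with $C$ independent of $H$. Initially $\eps V_2\le C$ whp,
by \eqref{eq:size-measure}. Optional stopping shows that $\eps V_2$
exceeds $H$ with probability at most $C/H+o(1)$.
\end{proof}

\subsection{The lower bound}

We use the Chernoff bounds for adapted variables with values in $[0,2]$.
The event that their conditional means sum to at most $v$ while the
variables sum to at least $2v$ has probability at most $e^{-cv}$.
The same bound holds for the event that the means sum to at least $v$
while the variables sum to at most $v/2$.

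\begin{lemma}[Repeated doubling]\label{lem:lower}
Let $0<\eta<1$ and $r_*=(1-\eta)\psi(1)^{-1}\log\Lambda$.
Whp, some component at time $t_c+\eps$ has size between
$r_*\eps^{-2}$ and $2r_*\eps^{-2}$.
\end{lemma}

\begin{proof}
\noindent Step 1: Levels and stages.
Let $D\ge8$ be a large constant. Choose $m$ with
$r_0=2^{-m}r_*\in[D,2D)$, and put $r_i=2^ir_0$. A component has
\emph{level $i$} if
\[
 r_i\le\eps^2|\cC|\le2^i(r_0+4)-3.
\]
The upper limit is less than $2r_i$. We use $m$ consecutive stages that
end at time $t_c+\eps$. For $0\le i<m$, stage $i$ has
$\lceil c_0\eps n/r_i\rceil$ steps, where $c_0\le1$ is fixed below.
The first stage starts after $t_c+\eps/2$. By \eqref{eq:size-measure},
whp the number of level zero components at that time is at least
\[
 c\Lambda D^{-5/2}e^{-\psi(1)r_0}.
\]
Whp, during all stages, $b(X)\ge c$ and $U(t,\eps^2)\le C\eps$. The
failure probabilities below refer to the intersection with this event.
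No constant depends on $D$.

\par\smallskip\noindent Step 2: One stage.
Suppose that stage $i$ starts with $k$ components of level $i$, and
follow each of them. When one merges with a component $\cC'$, small or
large, charge it $\min(1,\eps^2|\cC'|)$. Drop it once its total charge
reaches one. The components still followed are distinct, and each has
grown by less than $\eps^{-2}$. For a component of size at most
$4r_i\eps^{-2}$, the conditional mean of the charge in one step is at most
\[
 \frac{Cr_i}{\eps^2n}\{U(t,\eps^2)+\eps^2\}\le\frac{Cr_i}{\eps n}.
\]
Fix $c_0$ so that these bounds sum to at most $1/4$ over the stage.
Except with probability $e^{-ck}$, the total charge is less than $k/2$.
Then at least $k/2$ components are followed throughout the stage.

While this is so, and provided $k\ge4$, each step joins two followed
components with probability at least $c(kr_i\eps^{-2}/n)^2$.
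Over the stage, these probabilities sum to at least $4c_1k^2/\Lambda$,
for a constant $c_1>0$. Put $k'=\lceil2c_1k^2/\Lambda\rceil$. Except with
probability $e^{-ck^2/\Lambda}$, at least $k'$ such unions are formed.

Follow the first $k'$ unions from their formation, with new charges
starting at zero. By the same estimate, at least $k'/2$ of them are still
followed at the end of the stage, except with probability $e^{-ck'}$.
They are distinct components. Their rescaled sizes lie between $2r_i$ and
\[
 2\{2^i(r_0+4)-3\}+3=2^{i+1}(r_0+4)-3.
\]
Thus the stage produces at least $c_1k^2/\Lambda$ components of level $i+1$.

\par\smallskip\noindent Step 3: Iteration.
Put $k_i=c_1^{-1}\Lambda e^{-(1+\eta)\psi(1)r_i}$, so that
$k_{i+1}=c_1k_i^2/\Lambda$. If $D$ is large enough, Step~1 supplies at
least $k_0$ components of level zero. For every $i\le m$ we have
$k_i\ge c_1^{-1}\Lambda^{\eta^2}$. The probability that some stage fails
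to produce $k_{i+1}$ components is therefore at most
$Cm\exp(-c\Lambda^{\eta^2})$. This tends to zero, since
$m=O(\log\log\Lambda)$. Any component of level $m$ has the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $R=\eps^2L_2(t_c+\eps)$. The component in Lemma~\ref{lem:lower} has
size $o(\eps n)$, so whp it is not the largest. Hence whp
$R\ge(1-\eta)\psi(1)^{-1}\log\Lambda$.
Keeping only the term of the second largest component in
Lemma~\ref{lem:upper} gives
\[
 R^2\exp\{(\psi(1)-\psi(\tau_0))R\}=\Op(\Lambda).
\]
Thus $R\le(\log\Lambda+\Op(1))/(\psi(1)-\psi(\tau_0))$.
Let $\eta\downarrow0$ and $\tau_0\downarrow0$, and recall that
$\psi(1)^{-1}=2\beta/b_*^2$.
\end{proof}

\end{document}
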